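\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\p{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
\def\z{\zeta}
\def\N{{\cal N}}
\def\Sc{{\cal S}}
\def\Pm{{\cal P}}
\def\Rl{{\cal R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Derivative Couplings of Massive Spin 2 Field to Gravity\\
and Consistency to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the general parity invariant lagrangian with second order
equations for a massive spin 2 field in external gravity in $D\ge4$
dimensions. At the lowest order in curvature, conservation of the number
of degrees of freedom is known to leave three free couplings. Their fate
in higher orders has been determined only for interactions without
derivatives of the field. We allow all derivative interactions and prove
that the flat space constraints survive in every background exactly when
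the theory has a local St\"uckelberg form with second order equations.
It follows that the lowest order lagrangian can be continued to all
orders if and only if its coupling $\xi_3$ to the Riemann tensor
vanishes. Derivative interactions can cancel the obstruction met in the
non-derivative case, but they produce a new one at the next order. For
$\xi_3=0$ we give the lagrangian in closed form. The value $\xi_3=-1$
obtained from the open string is excluded.
\end{abstract}

\section{Introduction}

A free massive field of spin 2 is described by a symmetric tensor
$H_{\mu\nu}$ with the Fierz--Pauli lagrangian \cite{FP}. Its equations
impose $2D+2$ constraints on the initial data and leave $(D+1)(D-2)/2$
degrees of freedom. An external gravitational field generally destroys
two of the constraints, and a ghost appears \cite{AD}. External fields
may also make the propagation acausal \cite{VZ}. That is a separate
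problem, and in this paper consistency refers only to the constraints.

Buchbinder, Gitman, Krykhtin and Pershin \cite{BGKP,BP} proposed to
restore the constraints in an arbitrary metric $G_{\mu\nu}$ by an infinite
series in $1/m^2$. At the lowest order they found the family
\begin{align}
S=\int d^Dx\sqrt{-G}\,\Bigl\{&\frac14\n_\mu H\n^\mu H
-\frac14\n_\mu H_{\nu\rho}\n^\mu H^{\nu\rho}
-\frac12\n^\mu H_{\mu\nu}\n^\nu H
+\frac12\n_\mu H_{\nu\rho}\n^\rho H^{\nu\mu}\nonumber\\
&-\frac{m^2-\xi_1R}{4}\bigl(H_{\mu\nu}H^{\mu\nu}-H^2\bigr)
+\frac{1-2\xi_2}{4}R^{\alpha\beta}H_{\alpha\sigma}H_\beta{}^\sigma
\nonumber\\
&+\frac{\xi_2}{2}R^{\alpha\beta}H_{\alpha\beta}H
+\frac{\xi_3}{4}R^{\mu\alpha\nu\beta}H_{\mu\nu}H_{\alpha\beta}
+O\Bigl(\frac1{m^2}\Bigr)\Bigr\},
\label{lowest}
\end{align}
where $H$ is the trace.\footnote{We normalize $\xi_3$ as in the field
equations of \cite{BP}, where the Riemann tensor enters with the
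coefficient $\xi_3+2$. Curvature conventions are also those of
\cite{BP}.} The omitted terms include derivative couplings of the type
$R\n H\n H$. The same authors obtained $\xi_3=-1$ from Weyl invariance of
the open string. Whether (\ref{lowest}) can be continued to all orders
was left open.

Exact theories were later obtained by linearizing ghost free massive
gravity \cite{dRGT}. This was done by Bernard, Deffayet and von Strauss
\cite{BDS} and, in other variables, by Mazuet and Volkov \cite{MV}. These
theories have $\xi_3=0$, although on Einstein spacetimes a Riemann
coupling is harmless \cite{AON}. The work closest to ours is that of Akagi
\cite{Akagi}. He assumed that the non-minimal terms contain no derivatives
of $H_{\mu\nu}$ and solved the consistency condition through the fourth
order in curvature. At that order the family (\ref{lowest}) is cut down to
two parameters, and these are realized by a simple extension of linearized
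massive gravity.

The assumption on derivatives is a serious one. String effective actions
contain derivative couplings, and ghost free derivative vertices for a
massive spin 2 field do exist \cite{pseudo}. The arguments against their
nonlinear completion \cite{nonew} do not settle our problem. Here the
quadratic action need not be the second variation of anything, and its
coefficients may contain any number of derivatives of the curvature.

In this paper we remove that assumption. We prove the following
statement, whose terms are made precise in Section~2.

\medskip
\noindent\emph{Let $D\ge4$. Allow in (\ref{lowest}) all parity invariant
higher order terms which keep the equations for $H_{\mu\nu}$ of second
order. These terms can be chosen so that the theory is consistent in every
background if and only if $\xi_3=0$. Moreover, in any consistent theory
the derivative couplings of order $1/m^2$ can be removed by redefinitions
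of the field and of the metric, except possibly for a Gauss--Bonnet term
in $D>4$.}
\medskip

\noindent An algebraic change of $H_{\mu\nu}$ can shift $\xi_3$. As in
\cite{BP}, we fix this freedom by requiring that at order $1/m^2$ the
primary constraints are the components $E^0{}_\mu$ of the field equations.
We shall show that this can always be arranged. The necessity of
$\xi_3=0$ and the statement on derivative couplings are the new parts of
the result.

In Section~2 we turn the analysis of constraints into an exact criterion:
the St\"uckelberg fields familiar from \cite{AGS} must exist locally and
obey second order equations. In Section~3 the criterion gives a short
closed form for a consistent lagrangian with arbitrary $\xi_1$ and
$\xi_2$. Section~4 treats derivative couplings. It turns out that
$\xi_3$ must equal the coefficient of one such coupling, and that this
coefficient is forced to vanish at the next order. In Section~5 we drop
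all assumptions on the form of the primary constraints and return to the
string value of $\xi_3$.

\section{Constraints of a general second order lagrangian}

We first fix the class of theories. From now on $H$ denotes the tensor
itself and $\Ric$ the Ricci tensor, regarded also as a matrix. We put
$(a\odot b)_{\mu\nu}=\frac12(a_\mu b_\nu+b_\mu a_\nu)$ and $aa=a\odot a$.
The action is $S=\frac14\int\sqrt{-G}\,H\cdot EH$, where $E$ is a real
self-adjoint operator of the form
\begin{equation}
E=E_{kin}+m^2M_0+M_2+\sum_{k\ge1}\frac1{m^{2k}}
\Bigl(K_{2k}^{\mu\nu}\n_\mu\n_\nu+K_{2k+1}^\mu\n_\mu+M_{2k+2}\Bigr).
\label{class}
\end{equation}
Here $M_0H=G\tr H-H$, and the first line of (\ref{lowest}) gives
\begin{equation}
(E_{kin}H)_{\mu\nu}=-2\,\delta R_{\mu\nu}
+G_{\mu\nu}G^{\alpha\beta}\delta R_{\alpha\beta},
\qquad \delta G_{\mu\nu}=H_{\mu\nu}.
\label{kin}
\end{equation}
The coefficients in (\ref{class}) are arbitrary polynomials in the metric,
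the Riemann tensor and its covariant derivatives, without the Levi-Civita
tensor. A subscript on a coefficient shows its \emph{weight}, that is the
number of derivatives of the metric in it. We set $m=1$ and call a formal
sum of such tensors a \emph{covariant series}. Tensors of even rank have
even weights, and tensors of odd rank have odd weights starting from 3.
All conditions are understood weight by weight. A lagrangian depending
smoothly on the curvature defines a series (\ref{class}) by Taylor
expansion.

The symbol of an operator is obtained by the substitution
$\n_\mu\to n_\mu$ in its highest derivatives. Let $P(n)$ be the symbol of
$E$, and write $P(n)[H',H]=H'\cdot P(n)H$. In flat spacetime
\begin{equation}
P_0(n)H=n^2H-2\,n\odot(Hn)+nn\tr H+G\bigl(H(n,n)-n^2\tr H\bigr).
\label{P0}
\end{equation}
The number $-P_0(n)[uu,vv]$ is the Gram determinant of $n,u,v$. For
timelike $n$ the kernel of $P_0(n)$ consists of the tensors $n\odot\z$. We
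shall also need the Maxwell symbol
\begin{equation}
\Phi_0(n)\z=\tfrac12\bigl(n^2\z-(n\cdot\z)\,n\bigr).
\end{equation}

Following \cite{BP} we use the lagrangian procedure of \cite{GT} and
require that the chain of constraints begins as in flat spacetime. Thus we
call a theory \emph{consistent} if for every metric and every time
coordinate:
\begin{itemize}
\item[(i)] the equations leave $D$ accelerations undetermined and give $D$
primary constraints;
\item[(ii)] conservation of the primary constraints determines no
acceleration and gives $D$ secondary constraints;
\item[(iii)] conservation of the secondary constraints determines only
$D-1$ accelerations.
\end{itemize}
We shall see that the correct number of degrees of freedom then follows.

These are conditions on the ranks of certain matrices. A priori the null
vectors of these matrices are rational functions of $n$. The following
algebraic fact shows that they are polynomial.

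\medskip
\noindent\emph{Let $\Pm_0$ be either $P_0$ or $P_0\oplus\Phi_0$. Let
$z_0^a(n)$ be the basis of its kernel formed by the tensors $n\odot\z$
with constant $\z$ and, in the second case, by the pair $(0,n)$. Let
$\Pm(n)=\Pm_0(n)+\dots$ be a covariant series of real symmetric matrices
quadratic in $n$, of the same rank as $\Pm_0(n)$ for timelike $n$. Then
there are covariant series $z^a(n)=z_0^a(n)+\dots$, linear in $n$, with
$\Pm(n)z^a(n)=0$.}
\medskip

To prove this, let ${\cal T}$ be the space of cubic polynomials
$\Pm_0(n)z(n)$ with linear $z$. Choose a Lorentz invariant complement
${\cal T}'$ to it among all cubic polynomials. Weight by weight we can
construct covariant $z^a$ such that $y^a=\Pm z^a\in{\cal T}'$. Suppose
that at some point not all $y^a$ vanish. Let $k>0$ be the lowest weight
that occurs and $\hat y^a$ the terms of that weight.

Let $\Pm_\perp$ be the restriction of the form $\Pm(n)$ to a complement of
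$\ker\Pm_0(n)$. It is invertible, and the rank condition reads
\begin{equation}
z^a\cdot y^b=y^a\cdot\Pm_\perp^{-1}y^b.
\label{schur}
\end{equation}
At weight $k$ this says that each $\hat y^b=(T,j)$ is conserved, $Tn=0$
and $j\cdot n=0$. (In the first case $j$ is absent.) At weight $2k$ and
for $a=b$ the left hand side of (\ref{schur}) is a polynomial in $n$,
while the right hand side is the exchange amplitude
\begin{equation}
\frac1{n^2}\Bigl(T\cdot T-\frac{(\tr T)^2}{D-2}+2j^2\Bigr).
\end{equation}
So the numerator vanishes on the light cone. For real null $n$ it is the
sum of squares of the transverse traceless part of $T$ and of the
transverse part of $j$. Hence on the cone
\begin{equation}
\widetilde T\equiv T-\frac{G\tr T}{D-2}=n\odot u(n),\qquad j=f(n)\,n .
\label{oncone}
\end{equation}

The existence of $u$ and $f$ is expressed by the polynomial conditions
$n\wedge\widetilde T\wedge n=0$ and $n\wedge j=0$. It therefore extends to
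the complex cone, where $u$ and $f$ are regular away from the vertex. This
cone is a normal variety \cite{Hart}, so $u$ and $f$ are restrictions of
quadratic polynomials. Thus for all $n$
\[
\widetilde T=n\odot u+n^2U(n),\qquad j=fn+n^2Vn ,
\]
with a tensor $U(n)$ linear in $n$ and a matrix $V$. Conservation now
gives $u=n\tr U-2Un$ and $f=-n\cdot Vn$, which means $T=P_0(n)U(n)$ and
$j=2\Phi_0(n)Vn$. So $\hat y^b\in{\cal T}\cap{\cal T}'=0$, a
contradiction.

Now we go through the constraints. Let $n=\n t$, where $t$ is the time
coordinate. Condition (i) says that $P$ has the rank of $P_0$. By the
statement just proved its kernel is the image of a covariant matrix linear
in $n$,
\begin{equation}
N(n)\z=n\odot\z+\dots,\qquad P(n)N(n)=0 .
\label{PN}
\end{equation}
Split the field as $H=h+N(n)\z$, with $h$ in a complement to this image.
The equations determine $\ddot h$ and do not contain $\ddot\z$. The
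primary constraints are $N(n)^TEH$.

Let $\N=N(\n)$ be the first order operator with the symbol $N$. By
(\ref{PN}) the operator $E\N$ has order at most two. We denote its second
order symbol by $J(n)$. Up to a sign, the field equations and their
spatial derivatives, the time derivative of the primary constraints is
$\N^\dagger EH$. It contains accelerations in the combination
$J(n)^T\ddot H$. So (ii) is equivalent to
\begin{equation}
J(n)^TN(n)=0 .
\label{JN}
\end{equation}
This says that $\N^\dagger E\N$ has order at most two. We denote its
symbol by $\Phi(n)$. Its term of weight zero is $\Phi_0$.

By (\ref{JN}) we can write $J(n)=P(n)Y$, and the secondary constraints are
$\N^\dagger EH-Y^TEH$. To find the coefficient of $\dot\z$ in them,
substitute $H=\N\theta$. Then $\dot\z=\ddot\theta+\dots$, while $\dot h$
contains no $\ddot\theta$. The coefficient is therefore $\Phi-Y^TPY$, and
(iii) requires it to be degenerate. Equivalently, the matrix
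\[
\Pm(n)=\begin{pmatrix}P(n)&J(n)\\ J(n)^T&\Phi(n)\end{pmatrix}
\]
must have the rank of $P_0\oplus\Phi_0$. A second application of our
algebraic statement gives a covariant tensor $X(n)$, linear in $n$, and a
covariant matrix $A=1+\dots$ such that
\begin{align}
P(n)X(n)+J(n)An&=0,\label{S1}\\
J(n)^TX(n)+\Phi(n)An&=0.\label{S2}
\end{align}
The left hand sides are the third order symbols of $E\Sc$ and
$\N^\dagger E\Sc$, where
\begin{equation}
\Sc\pi=\N(A\n\pi)+X(\n\pi)
\end{equation}
acts on a scalar $\pi$. Conversely, (\ref{PN})--(\ref{S2}) supply the null
vectors required by (i)--(iii), and no rank can fall below its flat value.
We have obtained the criterion:

\medskip
\noindent\emph{A theory (\ref{class}) is consistent if and only if there
are covariant operators $\N$ and $\Sc$ of the above form such that $E\N$,
$\N^\dagger E\N$, $E\Sc$ and $\N^\dagger E\Sc$ all have order at most
two.}
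\medskip

It remains to count the degrees of freedom. The operator
$\Sc^\dagger E\Sc$ has order at most three. Being real, self-adjoint and
scalar, it has order at most two. Hence the St\"uckelberg action
$S[h+\N\z+\Sc\pi]$, where $h$ is now an unrestricted tensor, has second
order equations. It is invariant under
\[
\delta h=-\N\theta-X(\n\omega),\qquad \delta\z=\theta-A\n\omega,\qquad
\delta\pi=\omega .
\]
In flat spacetime the shift $h\to h+\pi G/(D-2)$ brings its symbol to the
form $P_0\oplus\Phi_0\oplus\frac{D-1}{D-2}n^2$. So for timelike $n$ and
small curvature the only null vectors of the symbol are the $D+1$ implied
by gauge invariance. Each gauge parameter enters with one time derivative
and gives two first class constraints. The number of degrees of freedom is
\[
\tfrac12D(D+1)+(D+1)-2(D+1)=\tfrac12(D+1)(D-2).
\]

\section{Consistent lagrangians in closed form}

Consider first $E=E_{kin}+M$, where $M$ contains no derivatives of the
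field. Take $\N\z=\n_{(\mu}\z_{\nu)}$. For $H=\N\z$ the variation
$\delta R_{\mu\nu}$ in (\ref{kin}) is one half of the Lie derivative of
the Ricci tensor. So $E\N$ is of first order, with the symbol
\[
-2\,n\odot\Ric\z+G\Ric(n,\z)+M(n\odot\z).
\]
Thus $J=0$, and for $\Phi(n,\z)\equiv\z\cdot\Phi(n)\z$ we get
\begin{equation}
\Phi(n,\z)=n^2\Ric(\z,\z)-M[n\odot\z,n\odot\z].
\label{Phialg}
\end{equation}
The criterion holds with $X=0$ as soon as $\Phi(n)An=0$.

We restore the mass for a moment. Define two scalars and two symmetric
matrices by
\begin{equation}
\lambda_1=m^2-\xi_1R,\qquad \lambda_2=\frac{2\xi_2-1}{4}\,m^2,\qquad
\lambda_1\sigma+\lambda_2\sigma^2=2\Ric,\qquad L=\sqrt{1+\sigma}.
\end{equation}
We take the solution $\sigma$ that vanishes in flat spacetime. It is
analytic for small $\Ric/m^2$. Now put
\begin{align}
M[H,H]={}&-\lambda_1\Bigl[\tr H^2-\tfrac12(\tr H)^2
-\tfrac12(\tr LH)^2\Bigr]\nonumber\\
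&-\lambda_2\Bigl[2\tr(\sigma H^2)-\tr H\,\tr(\sigma H)
+\tr(\sigma H\sigma H)\nonumber\\
&\qquad\quad-\tfrac12(\tr\sigma H)^2-\tr(LH)\,\tr(\sigma LH)\Bigr].
\label{exact}
\end{align}
For $H=n\odot\z$ and $\eta=L\z$ the two brackets are equal to
\[
\tfrac12\bigl[n^2\z^2-(n\cdot\eta)^2\bigr],\qquad
\tfrac12\bigl[n^2\sigma(\z,\z)+\eta^2\sigma(n,n)\bigr]
-(n\cdot\eta)\,\sigma(n,\eta).
\]
Substitution in (\ref{Phialg}) gives
\begin{equation}
\Phi(n,\z)=\frac{\lambda_1}2\bigl[n^2\eta^2-(n\cdot\eta)^2\bigr]
+\frac{\lambda_2}2\bigl[n^2\sigma(\eta,\eta)+\eta^2\sigma(n,n)
-2(n\cdot\eta)\,\sigma(n,\eta)\bigr].
\end{equation}
This is invariant under $\eta\to\eta+tn$, so $\Phi(n)L^{-1}n=0$ and the
theory is consistent. Since $\sigma=2\Ric/m^2+\dots$, the expansion of
(\ref{exact}) reproduces (\ref{lowest}) with $\xi_3=0$ and arbitrary
$\xi_1$, $\xi_2$.

The existence of such a continuation is known from \cite{BDS,Akagi}, but
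the form (\ref{exact}) is convenient. For example, at $\xi_1=0$,
$\xi_2=\frac12$ the whole potential in the lagrangian is
\[
-\frac{m^2}4\Bigl[\tr H^2-\frac12(\tr H)^2
-\frac12\Bigl(\tr\sqrt{1+2\Ric/m^2}\;H\Bigr)^2\Bigr]
\]
in any dimension.

\section{Derivative couplings in arbitrary gravitational background}

We now take any consistent theory (\ref{class}) and show that $\xi_3=0$.
In this section we assume, as in \cite{BP}, that the primary constraints
are $E^0{}_\mu$ to all orders. This means that $N(n)\z=n\odot\z$ exactly.

We shall repeatedly use a standard fact. If a polynomial has the same
degree in two vectors $a,b$ and is invariant under $b\to b+ta$, then it is
invariant under $SL(2)$ acting on the pair. By the first theorem of
invariant theory \cite{Weyl} it is a polynomial in $a\wedge b$.

The polynomial $P(n)[uu,vv]$ is invariant under $u\to u+tn$ and
$v\to v+tn$. The two $SL(2)$ groups generate $SL(3)$, so it is a quadratic
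form in $n\wedge u\wedge v$:
\begin{equation}
P(n)[H',H]=Z^{\mu\nu\rho,\alpha\beta\gamma}\,
n_\mu n_\alpha H_{\nu\beta}H'_{\rho\gamma}.
\end{equation}
The covariant series $Z$ is antisymmetric in each triple of indices and
symmetric under their exchange. In terms of generalized Kronecker symbols
$Z_0=-\delta^{\mu\nu\rho}_{\alpha\beta\gamma}$, and the general term of
weight 2 is
\begin{equation}
Z_2=\kappa\,\delta^{\mu\nu\rho\lambda}_{\alpha\beta\gamma\sigma}
R_\lambda{}^\sigma
+\kappa'\,\delta^{\mu\nu\rho\lambda\tau}_{\alpha\beta\gamma\sigma\omega}
R_{\lambda\tau}{}^{\sigma\omega}
+\kappa''R\,\delta^{\mu\nu\rho}_{\alpha\beta\gamma}.
\label{Z2}
\end{equation}
The first structure is that of the pseudo-linear vertex \cite{pseudo},
with one leg replaced by the Ricci tensor. The second arises in the second
variation of the Gauss--Bonnet action and is absent in $D=4$.

Let $\Rl_{\mu\nu\alpha\beta}(H)=-\frac12\delta R_{\mu\nu\alpha\beta}$ for
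$\delta G=H$, and define $E_Z$ by
\begin{equation}
\int\!\sqrt{-G}\,H'\cdot E_ZH=\frac12\int\!\sqrt{-G}\,
Z^{\mu\nu\rho,\alpha\beta\gamma}
\bigl[H'_{\rho\gamma}\Rl_{\mu\nu\alpha\beta}(H)
+H_{\rho\gamma}\Rl_{\mu\nu\alpha\beta}(H')\bigr].
\label{EZ}
\end{equation}
This operator has the symbol $P$. Therefore
\begin{equation}
E=E_Z+\Bigl(B^\rho\n_\rho+\tfrac12\n_\rho B^\rho\Bigr)+M ,
\label{split}
\end{equation}
where $M$ is a symmetric matrix and the matrices $B^\rho$ are
antisymmetric. We write $B(n;H',H)=H'\cdot n_\rho B^\rho H$. Let us find
the contributions of the three terms to $J$ and $\Phi$.

The tensor $\Rl(\N\z)$ is $-\frac14$ of the Lie derivative of the Riemann
tensor, so it contains only first derivatives of $\z$. Inserting it in
(\ref{EZ}) we find that $\N^\dagger E_Z\N$ has second order, with
\begin{equation}
\Phi_Z(n,\z)=\tfrac12Z^{\mu\nu\rho,\alpha\beta\gamma}\,
n_\mu\z_\rho n_\gamma\z^\sigma R_{\sigma\nu\alpha\beta}.
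\label{PhiZ}
\end{equation}
To find $J_Z$, put $H=\N\z$ in the second term of (\ref{EZ}) and integrate
by parts. By the varied Bianchi identity
$\n_{[\rho}\Rl_{\mu\nu]\alpha\beta}(H')$ is only of first order in $H'$.
Hence
\begin{equation}
J_Z(n)[H',\z]=-\tfrac12\bigl(\n_\rho Z^{\mu\nu\rho,\alpha\beta\gamma}\bigr)
\,n_\mu n_\alpha H'_{\nu\beta}\z_\gamma .
\label{JZ}
\end{equation}
This vanishes for $\z=n$.

The second term of (\ref{split}) contributes $B(n;H',n\odot\z)$ to $J$.
Condition (\ref{JN}) thus becomes
\begin{equation}
B(n;n\odot\eta,n\odot\z)=0 .
\label{BNN}
\end{equation}
Its contribution to $\Phi$ involves one derivative of $B$ and can be
computed in normal coordinates. Let $B\propto e^{q\cdot x}$, and let the
two vector fields be $\z e^{p\cdot x}$ and $\z e^{p'\cdot x}$ with
$p=n-q/2$, $p'=-n-q/2$. The bilinear form is
$\frac12B(p-p';p'\odot\z,p\odot\z)$, which gives
\begin{equation}
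\Phi_B(n,\z)=B(n;n\odot\z,q\odot\z).
\label{PhiB}
\end{equation}
Here $q$ stands for the derivative acting on $B$. Finally, $M$ contributes
to $\Phi(n,\z)$ an expression symmetric in $n$ and $\z$.

This suggests introducing two polynomials, both cubic in $n$:
\begin{equation}
w(n,e)=\Bigl(e\cdot\frac{\p}{\p\z}-e\cdot\frac{\p}{\p n}\Bigr)
\Phi(n,\z)\Big|_{\z=n},\qquad
\beta(n,e)=J(n)[ee,n]=B(n;ee,nn).
\end{equation}
The matrix $M$ drops out of both. From (\ref{PhiB}) we get
\[
w_B=B(n;nn,q\odot e)-B(e;nn,q\odot n).
\]
Differentiate (\ref{BNN}) with respect to $n$ in the direction $e$ and
then put $\eta=n$, $\z=q$. One of the three terms vanishes by (\ref{BNN})
itself, and we find $B(e;nn,q\odot n)=-B(n;nn,q\odot e)$. Thus
$w_B=-q\cdot\p\beta/\p e$. Adding the contribution of (\ref{PhiZ}) we
arrive at the identity
\begin{equation}
w(n,e)=-\n_\rho\frac{\p\beta(n,e)}{\p e_\rho}
-Z^{\mu\nu\rho,\alpha\beta\gamma}\,
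n_\mu e_\nu n_\alpha n^\sigma R_{\sigma\rho\beta\gamma}.
\label{identity}
\end{equation}
It holds to all orders and for all derivative couplings. We shall compare
it with the values of $w$ and $\beta$ dictated by (\ref{S1}) and
(\ref{S2}).

The term $J^TX$ in (\ref{S2}) has weight at least 6, and at least 8 if
$X_3=0$. Below that weight $\Phi(n)An=0$. Then $\Phi(n,A\eta)$ is a
quadratic form in $n\wedge\eta$, so that
\begin{equation}
\Phi(n,\z)=\tfrac12\chi(n,A^{-1}\z,n,A^{-1}\z).
\end{equation}
Here $\chi$ is a covariant series with the symmetries of the Riemann
tensor, and $\chi_0(a,b,c,d)=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c)$.
Writing $A^{-1}=1+l$ we obtain
\begin{equation}
w(n,e)=2\chi(n,e,n,ln)+\chi(n,le,n,ln)-\chi(e,ln,n,ln).
\label{wchi}
\end{equation}

At weight 2 the derivative couplings do not yet contribute to $\Phi$, and
we can use (\ref{Phialg}). It gives
$w_2=2n^2\Ric(n,e)-2(n\cdot e)\Ric(n,n)$. So $l_2=\Ric$ up to a multiple
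of the unit matrix, which we remove by rescaling $A$ and $X$ with a scalar
factor. The Riemann term of (\ref{lowest}) adds
$\frac12\xi_3R(n,\z,n,\z)$ to (\ref{Phialg}). Therefore $\chi_2$ is
$\xi_3$ times the Riemann tensor plus terms built from the Ricci tensor
and the metric.

We call $(n,e)$ a \emph{null pair} if $n^2=n\cdot e=0$. On null pairs the
contribution of $\chi_0$ to (\ref{wchi}) is
$(n\cdot ln)(e\cdot ln-n\cdot le)$, which vanishes at weight 4 because
$l_2$ is symmetric. The Ricci part of $\chi_2$ contributes a multiple of
$\Ric(n,n)\,(e\cdot l_2n)-\Ric(n,e)\,(n\cdot l_2n)=0$. Thus on null pairs
\begin{equation}
w_4=2\xi_3R(n,e,n,\Ric n).
\label{w4}
\end{equation}
If $X_3=0$, we also see that on null pairs every term of $w_6$ is either
cubic in tensors of weight 2 or a product of such a tensor with $l_4$ or
$\chi_4$.

One background is enough to extract all the information we need. Take
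null vectors $q_1,q_2$ with $q_1\cdot q_2=\frac12$, and orthonormal
vectors $v_1,v_2$ orthogonal to them. This requires $D\ge4$. Put
\begin{equation}
G=\eta+8\e_1\,v_1\odot q_2\;e^{q_1\cdot x}
+8\e_2\,v_2\odot q_1\;e^{q_2\cdot x},
\label{waves}
\end{equation}
where $\eta$ is the flat metric, and discard $\e_1^2$ and $\e_2^2$. At
order $\e_i$ the Ricci tensor is $2q_i\odot v_i\,e^{q_i\cdot x}$ and the
scalar curvature is zero. Terms of order $\e_1\e_2$ depend on $x$ through
$e^{q\cdot x}$, where from now on $q=q_1+q_2$. We choose, in an
orthonormal frame,
\begin{equation}
n=q_1-q_2+v_2,\qquad e=v_1 .
\label{ne}
\end{equation}
Then
\begin{equation}
n^2=n\cdot e=n\cdot q=e\cdot q=0,\qquad q^2=1,\qquad
q_2\cdot n=-q_1\cdot n=\tfrac12 .
\label{kinem}
\end{equation}
The terms of orders $\e_1$ and $\e_2$ in $\Ric n$ are, without the
exponentials,
\[
u_1=-\tfrac12v_1,\qquad u_2=q_2+\tfrac12v_2 .
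\]

The reason for this choice is the following. At order $\e_i$ a covariant
tensor of weight $k$ contains $k$ factors $q_i$. Since
$q_i^2=q_i\cdot v_i=0$, at most one of them can be contracted, and at
least $k-1$ carry free indices. The tensors $l_4$ and $X_5$ have too few
indices for that. The tensors $\chi_4$ and $Z_4$ have only two
antisymmetric groups of indices and cannot carry three equal vectors.
Hence on (\ref{waves})
\begin{equation}
l_4,\ \chi_4,\ Z_4,\ X_5=O(\e_1\e_2).
\label{vanish}
\end{equation}

Next we remove $X_3$. By the Bianchi identities its general form is
\[
X_3(n)_{\mu\nu}=c_1\,n\cdot\n R_{\mu\nu}+c_2\,n^\rho\n_{(\mu}R_{\nu)\rho}
+c_3\,G_{\mu\nu}\,n\cdot\n R+c_4\,n_{(\mu}\n_{\nu)}R .
\]
The last term has the form $N(n)\z$ and does not affect (\ref{S1}) and
(\ref{S2}), so it can be dropped. Let us re-express the same action
through the metric $G+s$ with $s=c\Ric+c'RG$. The action remains in the
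class (\ref{class}), and $N$ is unchanged. So is $\xi_3$, because the two
metrics coincide in Ricci flat spacetimes. The operator $\N$ changes by a
term without derivatives, and the criterion of Section~2 still holds with
the same $\Sc$. The change of the connection shifts $X_3$ by
\[
n^\rho\n_{(\mu}s_{\nu)\rho}-\tfrac12\,n\cdot\n s_{\mu\nu}.
\]
We choose $c$ and $c'$ so that $c_2=c_3=0$, and from now on $G$ is the new
metric.

The remaining coefficient $c_1$ then vanishes automatically. Indeed,
(\ref{S1}) gives $\beta_3=-P_0(n)[ee,X_3(n)]$. On null pairs, for any
vector $a$ and tensor $X$, formula (\ref{P0}) yields
\begin{equation}
a\cdot\frac{\p}{\p e}P_0(n)[ee,X]=2(a\cdot e)X(n,n)-2(a\cdot n)X(n,e).
\label{dP}
\end{equation}
Take (\ref{identity}) at weight 4 and order $\e_1$. Both (\ref{w4}) and
the last term of (\ref{identity}) are quadratic in curvature and do not
contribute. So (\ref{dP}) must vanish for $a=q_1$, $X=X_3(n)$. On the pair
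(\ref{ne}) this gives $c_1(q_1\cdot n)^3=0$. Thus $X_3=0$ and
$\beta_3=0$ identically.

It follows that $B_3=0$. To see this, put
$g(n,\z,e)=B_3(n;ee,n\odot\z)$. Polarization of $\beta_3=0$ gives
$B_3(\z;ee,nn)=-2g(n,\z,e)$, and the left hand side is antisymmetric under
$n\leftrightarrow e$. But by (\ref{BNN}) the polynomial $g$ is invariant
under $e\to e+tn$. So it is quadratic in $n\wedge e$ and symmetric under
this exchange. Hence $g=0$ and $B_3=0$.

We can now evaluate (\ref{identity}) at weight 4 on null pairs. Put
$r_{\rho\beta\gamma}=n^\sigma R_{\sigma\rho\beta\gamma}$, and expand the
Kronecker symbols of (\ref{Z2}) along the index $\alpha$. The terms in
which $n^\alpha$ meets $n_\mu$, $e_\nu$ or the index $\rho$ of $r$ vanish.
This disposes of $\kappa''$. The $\kappa'$ term reduces to a multiple of
$\delta^{\mu\nu\rho\tau}_{\beta\gamma\sigma\omega}\,n_\mu e_\nu\,
r_\rho{}^{\beta\gamma}r_\tau{}^{\sigma\omega}$, which vanishes by
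antisymmetry in $\rho,\tau$. The $\kappa$ term gives
\begin{equation}
w_4=\kappa\,\delta^{\mu\nu\rho}_{\beta\gamma\sigma}\,n_\mu e_\nu\,
r_\rho{}^{\beta\gamma}(\Ric n)^\sigma=2\kappa R(n,e,n,\Ric n).
\label{w4Z}
\end{equation}
In the last step two terms proportional to $\Ric(n,n)\Ric(n,e)$ cancel.
For (\ref{waves}) and (\ref{ne}) only the Riemann tensor of the first wave
contributes, and
$R(n,e,n,\Ric n)=-\frac14\e_1\e_2e^{q\cdot x}\ne0$. Comparing
(\ref{w4Z}) with (\ref{w4}) we conclude that
\begin{equation}
\xi_3=\kappa .
\label{first}
\end{equation}
Without derivative couplings $\kappa=0$, and we recover the restriction of
\cite{Akagi}. It is quadratic in curvature and enters the rank condition
(\ref{schur}) squared, in agreement with the fourth order at which it was
found there. With derivative couplings, however, (\ref{first}) can be
satisfied for any $\xi_3$, and we must go further.

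Consider (\ref{identity}) at weight 6 and order $\e_1\e_2$. By
(\ref{vanish}) and the remark after (\ref{w4}), $w_6$ vanishes on null
pairs at this order. So does the product of $Z_4$ with the curvature.
Equation (\ref{S1}) at weight 5, with $A_2=-\Ric$, gives
\begin{equation}
\beta_5(n,e)=-P_0(n)[ee,X_5(n)]+J_3(n)[ee,\Ric n].
\label{beta5}
\end{equation}
Both terms are of order $\e_1\e_2$. So the identity reduces to
\begin{equation}
q\cdot\frac{\p\beta_5}{\p e}=0
\label{second}
\end{equation}
on null pairs, with the flat metric in all contractions. For the pair
(\ref{ne}) the unknown $X_5$ drops out of this equation, by (\ref{dP}) and
(\ref{kinem}). More generally, since $\beta_5$ is quadratic in $e$, all
terms proportional to $n^2$, $n\cdot e$ or $e^2$ drop out. We denote
equality up to such terms by $\simeq$.

Since $B_3=0$, the tensor $J_3$ is given by (\ref{JZ}) with $Z=Z_2$. The
$\kappa'$ term of (\ref{Z2}) has zero divergence by the Bianchi identity.
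The $\kappa''$ term does not contribute because $R=0$ at orders $\e_1$ and
$\e_2$. There remains
\begin{align}
J_3(n)[ee,\z]&=-\frac\kappa2\,
\delta^{\mu\nu\rho\lambda}_{\alpha\beta\gamma\sigma}\,
n_\mu e_\nu\bigl(\n_\rho R_\lambda{}^\sigma\bigr)
n^\alpha e^\beta\z^\gamma\nonumber\\
&\simeq-\frac\kappa2\bigl[(n\cdot\z)\,C(e)-(e\cdot\z)\,C(n)\bigr],
\end{align}
where $C(a)=(\n_n\Ric)(e,a)-(\n_e\Ric)(n,a)$. At order $\e_j$ we have
\[
C(a)=(q_j\cdot a)\,\gamma_j,\qquad
\gamma_j=(q_j\cdot n)(v_j\cdot e)-(q_j\cdot e)(v_j\cdot n).
\]
Hence the coefficient of $\e_1\e_2e^{q\cdot x}$ in (\ref{beta5}) is
\[
\beta_5\simeq-\frac\kappa2(\alpha_{12}\gamma_2+\alpha_{21}\gamma_1),\qquad
\alpha_{ij}=(n\cdot u_i)(q_j\cdot e)-(u_i\cdot e)(q_j\cdot n).
\]
With $n$ from (\ref{ne}) and $e$ still arbitrary,
\begin{align*}
\alpha_{12}&=\tfrac14v_1\cdot e,&
\gamma_2&=\bigl(\tfrac12v_2-q_2\bigr)\cdot e,\\
\alpha_{21}&=\bigl(q_1+\tfrac12q_2+\tfrac14v_2\bigr)\cdot e,&
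\gamma_1&=-\tfrac12v_1\cdot e .
\end{align*}
Therefore $\beta_5\simeq\frac\kappa4(v_1\cdot e)(q\cdot e)$. At $e=v_1$
the left hand side of (\ref{second}) equals $\kappa/4$. Together with
(\ref{first}) this gives
\begin{equation}
\xi_3=\kappa=0 .
\label{result}
\end{equation}

We have also determined the derivative couplings of order $1/m^2$. They
are described by $Z_2$ and $B_3$, and we found $B_3=0$ and $\kappa=0$. The
constant $\kappa''$ is removed by a rescaling $H\to(1+cR)H$. This changes
$X_3$ only by a multiple of $n\odot\n R$, so $B_3$ remains zero. Only the
Gauss--Bonnet term $\kappa'$ can be left.

\section{General primary constraints and the string coupling}

It remains to remove the assumption $N(n)\z=n\odot\z$. In general
\begin{equation}
N(n)\z=\Lambda(n\odot\z)+F(n\wedge\z),
\end{equation}
where $\Lambda=1+\dots$ and $F$ maps bivectors to symmetric tensors. The
change of field $H\to\Lambda H$ sets $\Lambda=1$. At weight 2 the only
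possible $F$ is a multiple of $n\odot\Ric\z-\z\odot\Ric n$. It is removed
by $\z\to\z+c\Ric\z$ followed by one more change of field. Thus we can
always make $F_2=0$. This is the normalization of the field in which
$\xi_3$ was defined in the Introduction. All arguments of Section~4 at
weights below 4 now apply unchanged. We show that $F_4$ and $F_6$ do not
affect the rest.

Linearization of (\ref{PN}) around its flat solution gives
\begin{equation}
\delta P(n)[H',n\odot\z]+P_0(n)[H',F(n\wedge\z)]=0 .
\label{linear}
\end{equation}
Put $\z=e$ and $H'=ee$. The second term depends only on $n\wedge e$. So
the first term is $SL(2)$ invariant and equals its average over $SU(2)$.
Restricted to the plane of $n$ and $e$, the expression $\delta P(n)[H',H]$
is a trilinear form in the three triplets $nn$, $H'$, $H$, symmetric in
the last two. But the only invariant trilinear form on triplets is
antisymmetric. Hence the average is zero and both terms vanish. On null
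pairs $P_0(n)[ee,F]=e^2F(n,n)$, so every solution of (\ref{linear}) obeys
\begin{equation}
F(n\wedge e)(n,n)=0\qquad\mbox{for}\qquad n^2=n\cdot e=0 .
\label{Fnull}
\end{equation}

Now take the background (\ref{waves}) in an orthonormal frame. At order
$\e_i$ equation (\ref{linear}) holds. The counting of free factors $q_i$
shows that at this order $F_6=0$ and $F_4$ is a multiple of
$q_iq_i\otimes(q_i\wedge v_i)$. The latter tensor violates (\ref{Fnull}).
Hence through weight 6 we have $F=O(\e_1\e_2)$. In particular, the proof
of $c_1=0$ and the relations (\ref{vanish}) remain valid. It also follows
that the terms of order $\e_1\e_2$ satisfy (\ref{linear}), and therefore
(\ref{Fnull}).

Finite dimensional representations of the Lorentz group are completely
reducible. So a covariant linear equation has a solution depending
linearly and covariantly on its right hand side whenever it is solvable.
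Apply this to (\ref{linear}), and then to the first order part of $E$ in
(\ref{JN}). We obtain $E=E'+E_F$, where $E_F$ is built covariantly from
$q$ and one factor $F$. To the order considered, $E'$ satisfies (\ref{PN})
and (\ref{JN}) with $N(n)\z=n\odot\z$. Thus the identity (\ref{identity})
holds for $E'$.

The true $w$ and $q\cdot\p\beta/\p e$ differ from those of $E'$ by scalars
built from $n$, $e$, $q$ and one factor $F$, cubic in $n$. For the choice
(\ref{ne}) the vector $n$ is orthogonal to $n$, $e$ and $q$, so all three
factors $n$ must be contracted with $F$. The only such expressions are
$F(n\wedge e)(n,n)$ and $F(n\wedge q)(n,n)$, and both vanish by
(\ref{Fnull}). Equations (\ref{w4}) and (\ref{beta5}) were derived from
(\ref{S1}) and (\ref{S2}), which hold for any $N$. So (\ref{first}) and
(\ref{second}) are unchanged, and (\ref{result}) follows again. Together
with Section~3 this proves the statement made in the Introduction.

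The result fixes the whole cubic interaction with a real graviton. In a
weak transverse traceless plane wave with null wave vector no contraction
is possible, so a coefficient of weight $k$ has at least $k+2$ free
indices, $k$ of them carried by the wave vector. Only $M_2$, $Z_2$ and
$B_3$ can then be non-zero. By what we have proved, this interaction is
the one given by the linearized Einstein equations with the Fierz--Pauli
mass term, up to field redefinitions and the Gauss--Bonnet term. In $D=4$
it is unique.

In particular, the lagrangian (\ref{lowest}) with the string value
$\xi_3=-1$ cannot be continued to arbitrary backgrounds, whatever
couplings of the form (\ref{class}) appear at higher orders in $\alpha'$.
This does not contradict the equations derived in \cite{BGKP,BP}, which
require a Ricci flat metric at leading order. Both obstructions found
above involve the Ricci tensor. A lagrangian which has this coupling and
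admits general metrics must therefore leave the class studied here. It
would need additional fields, higher derivatives of $H_{\mu\nu}$, parity
violating or non-analytic terms, or a different chain of constraints. We
have not examined these possibilities.

\end{document}
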